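# The sharp vector-valued Doob inequality and its trajectorial form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acciaio, Beiglböck, Penkner, Schachermayer and Temme derived Doob's $L^p$ inequality from a deterministic inequality, and found the optimal bound for given initial and terminal norms. We extend both results from one process to arbitrarily many processes, measured in $\ell^q$, with no loss of sharpness. For $p>q$, the best constant in the martingale and dyadic Fefferman–Stein inequalities turns out to be
$$\frac p{p-1}\Big(\frac{p-1}{q-1}\Big)^{1/q}.$$
We also find the best weak-type constant, the exact threshold for exponential integrability, and the best constant in Stein's inequality for conditional expectations.

## 1. Introduction

Fix $1<p,q<\infty$ and write $p'=p/(p-1)$. On $\mathbb R^d$, let $|\cdot|$ be the $\ell^q$ norm and $|\cdot|_*$ the $\ell^{q'}$ norm. For a random vector put $\|X\|_p=(\mathbb E|X|^p)^{1/p}$. Powers and maxima of vectors are taken **coordinatewise**. In particular, for a path $s_0,\dots,s_T\in\mathbb R_+^d$,
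$$\bar s_n=\big(\max_{k\le n}s_k^1,\dots,\max_{k\le n}s_k^d\big).$$
The coordinates may peak at different times, so $|\bar s_T|$ can be much larger than $\max_n|s_n|$.

A *strategy* is a sequence of Borel functions $h_n=h_n(s_0,\dots,s_n)\in\mathbb R_+^d$, and
$$(h\cdot s)_T=\sum_{n=0}^{T-1}\langle h_n,s_{n+1}-s_n\rangle .$$
All (sub)martingales below take values in $\mathbb R_+^d$. Their coordinates are (sub)martingales in one common filtration.

### Previously known results

**One process.** For $d=1$, Acciaio et al. [1] proved the pathwise inequality
$$\bar s_T^{\,p}\le (p')^p s_T^p-p's_0^p-(h\cdot s)_T,\qquad h_n=pp'\,\bar s_n^{\,p-1}. \tag{1}$$
It implies Doob's inequality in the refined form due to Cox [4].

For $a>1$ and $0<x\le y$, let $m_a(x,y)$ be the unique $m\ge y$ with
$$(a-1)m^a+x^a=a\,m^{a-1}y .$$
Theorem 3.1 of [1] is equivalent to the optimal bound
$$\|\bar S_T\|_p\le m_p(\|S_0\|_p,\|S_T\|_p). \tag{2}$$
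Melas [9] had found the same function for the dyadic maximal operator. Theorem 1.2 of [1] is the $L^2$ form $\|\bar S_T\|_2\le\|S_T\|_2+\|S_T-S_0\|_2$.

The later pathwise refinements of Obłój, Spoida and Touzi [10] and of Gushchin [7] also concern a single process. Beiglböck and Nutz [3] show in general that martingale inequalities have pathwise counterparts, but this does not identify the constants.

**Several processes.** The dimension-free inequality $\|\bar S_T\|_p\le c_{p,q}\|S_T\|_p$ is the martingale form of the Fefferman–Stein inequality [5]. See [8, §3.2], and [13] for Banach function spaces.

- For $p\le q$ the best constant is $p'$, by interpolation between $q=p$ and $q=\infty$.
- For $p>q$, the best bound I know comes from the weighted duality argument of [5]:
$$c_{p,q}\le q'(p/q)^{1/q}. \tag{3}$$

Weak-type and exponential estimates, with unspecified constants, also go back to [5].

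### New results

Put $a=\min(p,q)$ and
$$C=C_{p,q}=p'\Big(\frac{p-1}{a-1}\Big)^{1/a}.$$
For $1/a'\le u<1$ define
$$\zeta(u)=1-a(1-u),\qquad \lambda(u)=\frac{u^{1-p}}{(a-1)(1-u)},\qquad D(u)=\frac{\zeta(u)^{1-p/a}}{(a-1)(1-u)} .$$
We use $\lambda$ and $D$ only for $u\ge1/p'$. When $a=p$, the numerator of $D$ is $1$.

On $[1/p',1)$ the function $\lambda$ increases strictly from $(p')^p\frac{p-1}{a-1}\le C^p$ to $\infty$. So there is a unique $u_*\in[1/p',1)$ with $\lambda(u_*)=C^p$. Put
$$D_*=D(u_*),\qquad R_*=u_*/\zeta(u_*)^{1/a}.$$
If $p\le q$, then $u_*=1/p'$, $C=D_*=p'$ and $R_*=\infty$. If $p>q$, then $R_*$ is finite.

**Theorem 1 (trajectorial inequality and best constant).** For each $u\in[u_*,1)$ there is an explicit strategy $H$ such that, for all $d$, $T$ and all paths in $\mathbb R_+^d$,
$$|\bar s_T|^p\le\lambda(u)|s_T|^p-D(u)|s_0|^p-(H\cdot s)_T. \tag{4}$$
Every submartingale with $S_T\in L^p$ satisfies
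$$\|\bar S_T\|_p^p\le C^p\|S_T\|_p^p-D_*\|S_0\|_p^p. \tag{5}$$
Moreover, $C$ is the least constant for which $\|\bar S_T\|_p\le C\|S_T\|_p$ holds for all martingales in all dimensions.

For $p>q$ one can rewrite the constant as
$$C=q'(p/q)^{1/q}\,(p'/q')^{1/q'} .$$
It is therefore strictly smaller than (3) for every $p>q$. For example, $C_{4,2}=4/\sqrt3$, while (3) gives $2\sqrt2$.

**Theorem 2 (optimal bound for given norms).** Let $0<x\le y$. The supremum of $\|\bar S_T\|_p$ over all $d$, $T$ and all submartingales with $\|S_0\|_p=x$ and $\|S_T\|_p=y$ equals
$$\mathcal B(x,y)=\begin{cases}m_a(x,y),& y\le R_*x,\\[2pt] (C^py^p-D_*x^p)^{1/p},& y\ge R_*x.\end{cases}$$
The supremum is the same over martingales with a deterministic starting point.

For $d=1$ and $q=p$, Theorems 1 and 2 give (1) and (2). For $p=q=2$, apply Theorem 2 to the martingale $\mathbb E[S_T|\mathcal F_n]\ge S_n$. Since $m_2(x,y)=y+\sqrt{y^2-x^2}$, we get
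$$\|\bar S_T\|_2\le\|S_T\|_2+\|S_T-\mathbb E[S_T|\mathcal F_0]\|_2,$$
which contains the inequality of [1, Theorem 1.2]. The change of regime at $y=R_*x$ does not occur for one process.

**Theorem 3 (endpoints).** Let $S$ be a submartingale.

**(a)** For $t>0$, we have $t\,\mathbb P(|\bar S_T|\ge t)\le q'\,\mathbb E|S_T|$. No smaller constant works in all dimensions.

**(b)** If $|S_T|\le1$ and $0<\alpha<1/q'$, then
$$\mathbb E\exp(\alpha|\bar S_T|^q)\le\frac1{1-(\alpha q')^{1/q}}.$$
For $\alpha=1/q'$ there is no dimension-free bound.

**(c)** If $S_0\neq0$ a.s., then
$$\mathbb E|\bar S_T|\le\frac e{e-1}\,\mathbb E\Big[|S_0|+|S_T|\log\frac{|S_T|}{|S_0|}+\frac{|S_T|-|S_0|}{q-1}\Big].$$

For scalar martingales the last term in (c) has mean zero. We then recover the sharp $L\log L$ inequality of [6, 1]. Its correct form for scalar submartingales is discussed in [7].

**Corollary 4.**

**(a)** The best constant in Stein's inequality [12], over all filtrations $(\mathcal G_k)$,
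$$\Big\|\Big(\sum_k|\mathbb E[f_k|\mathcal G_k]|^q\Big)^{1/q}\Big\|_p\le \sigma_{p,q}\Big\|\Big(\sum_k|f_k|^q\Big)^{1/q}\Big\|_p,$$
is $\sigma_{p,q}=(p/q)^{1/q}(p'/q')^{1/q'}$.

**(b)** The dyadic maximal operator, acting coordinatewise, has norm $C_{p,q}$ on $L^p(\mathbb R^n;\ell^q)$. Its $\ell^q$-valued weak $(1,1)$ constant is $q'$.

To my knowledge, the sharp vector-valued statements above are new, apart from the constant $p'$ for $p\le q$ and the diagonal case $p=q$, which reduces to one process. Optimality is always over all dimensions. I do not determine the best constant for a fixed $d\ge2$ when $p>q$. For the coefficient $1/(q-1)$ in Theorem 3(c), I show only that its order as $q\downarrow1$ is correct.

## 2. A deterministic lemma

As in [1], we use summation by parts and the fact that a running maximum grows only when the path is at that maximum. The new ingredient is the choice of strategy. Each increment of $\bar s^{\,q-1}$ is weighted according to the size of the whole vector $\bar s$ at the time of that increment.

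Let $v:(0,\infty)\to[0,\infty)$ be monotone, and set
$$K(z)=\begin{cases}\big(\int_0^z v(t)^{q'}dt\big)^{1/q'}&\text{if $v$ is nondecreasing},\\[3pt] \int_0^z v(t)\,d(t^{1/q'})&\text{if $v$ is nonincreasing}.\end{cases}$$
Assume that $K$ is finite. Given a path, put $\bar s_{-1}=0$, $Y_n=|\bar s_n|^q$ and $J=\{n\ge0:Y_n>Y_{n-1}\}$. For $n\notin J$ we have $\bar s_n=\bar s_{n-1}$. For indices in $J$ define
$$v_0=\frac{K(Y_0)}{Y_0^{1/q'}},\qquad v_n=\frac1{Y_n-Y_{n-1}}\int_{Y_{n-1}}^{Y_n}v\quad(n\ge1).$$
Let $h_{-1}=0$ and
$$h_n=\sum_{j\in J,\ j\le n}v_j\big(\bar s_j^{\,q-1}-\bar s_{j-1}^{\,q-1}\big).$$

**Lemma 5.** We have $|h_n|_*\le K(Y_n)$ for every $n$, and
$$K(Y_0)|s_0|+\frac1{q'}\int_{Y_0}^{Y_T}v\ \le\ \sum_{n=0}^T\langle h_n-h_{n-1},s_n\rangle\ \le\ K(Y_T)|s_T|-(h\cdot s)_T. \tag{6}$$

*Proof.* Each $v_j$, including $v_0$, lies between the infimum and the supremum of $v$ on $(Y_{j-1},Y_j)$. So $(v_j)_{j\in J}$ is monotone in the same direction as $v$.

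Suppose $v$ is nondecreasing, and let $j\in J$. Then $h_{j-1}\le v_j\bar s_{j-1}^{\,q-1}$ coordinatewise. The increment of the convex function $t^{q'}$ over an interval grows when the interval is shifted to the right. Hence, coordinatewise,
$$h_j^{q'}-h_{j-1}^{q'}\le (v_j\bar s_j^{\,q-1})^{q'}-(v_j\bar s_{j-1}^{\,q-1})^{q'}=v_j^{q'}(\bar s_j^{\,q}-\bar s_{j-1}^{\,q}).$$
Summing over the coordinates gives
$$|h_j|_*^{q'}-|h_{j-1}|_*^{q'}\le v_j^{q'}(Y_j-Y_{j-1})\le\int_{Y_{j-1}}^{Y_j}v^{q'}.$$
The last step is Jensen's inequality for $j\ge1$ and an equality for $j=0$. Summing over $j$ gives $|h_n|_*\le K(Y_n)$.

Suppose $v$ is nonincreasing. By Abel summation, $h_n$ is a linear combination of the vectors $\bar s_j^{\,q-1}$ with nonnegative coefficients. Also $|\bar s_j^{\,q-1}|_*=Y_j^{1/q'}$. Apply the triangle inequality and undo the Abel summation:
$$|h_n|_*\le\sum_{j\in J,\ j\le n}v_j\big(Y_j^{1/q'}-Y_{j-1}^{1/q'}\big)\le K(Y_n).$$
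In the last step, the term $j=0$ equals $K(Y_0)$. For $j\ge1$ we used Chebyshev's integral inequality, since $v$ and the derivative of $t^{1/q'}$ are both nonincreasing.

The middle expression in (6) equals $\langle h_T,s_T\rangle-(h\cdot s)_T$. Hölder's inequality now gives the second inequality in (6).

For the first inequality, the term $n=0$ equals $K(Y_0)|s_0|$. Let $n\in J$, $n\ge1$. Every coordinate in which $h$ changes at time $n$ satisfies $s_n^i=\bar s_n^i$. Young's inequality gives $b(b^{q-1}-c^{q-1})\ge(b^q-c^q)/q'$ for $b,c\ge0$. Therefore
$$\langle h_n-h_{n-1},s_n\rangle\ge\frac{v_n}{q'}(Y_n-Y_{n-1})=\frac1{q'}\int_{Y_{n-1}}^{Y_n}v .$$
Summing over $n$ finishes the proof. ∎

We may let $v$ depend measurably on $s_0$. Then $h$ is still a strategy.

## 3. Proof of the trajectorial inequality (4)

Fix $u\in[u_*,1)$ and write
$$m=|\bar s_T|,\qquad r=p/q,\qquad \kappa=\frac{q-1}{p-1}.$$
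In each case below, $H$ is a positive multiple of the strategy $h$ of Lemma 5.

### Case 1: $p\le q$

Take $v(z)=z^{r-1}$, which is nonincreasing. Then $K(z)=\kappa z^{(p-1)/q}$. Multiplying (6) by $p/\kappa$ gives
$$(p-1)m^p+|s_0|^p\le p\,m^{p-1}|s_T|-\frac p\kappa(h\cdot s)_T .$$
By Young's inequality, $p\,m^{p-1}|s_T|\le(p-1)u\,m^p+u^{1-p}|s_T|^p$. Rearranging and dividing by $(p-1)(1-u)$ gives (4).

### Case 2: $p>q$ and $s_0=0$

For $p>q$ put $\beta=r\kappa=p'/q'\in(0,1)$. We have $C=p'\kappa^{-1/q}$ and
$$q'(r-1)=\frac1\kappa-1,\qquad 1-\beta=\frac{r-1}{p-1},\qquad (q-1)C^p=p\,(p')^{p-1}\kappa^{1-r}. \tag{7}$$

Take $v(z)=z^{r-1}$, which is now increasing. Then $K(Y_T)=\kappa^{1/q'}m^{p-1}$. Since $q'r\kappa^{1/q'}=C$, inequality (6) reads
$$m^p\le C\,m^{p-1}|s_T|-q'r\,(h\cdot s)_T .$$
Young's inequality gives $m^p\le C^p|s_T|^p-pq'r\,(h\cdot s)_T$. As $C^p\le\lambda(u)$, this implies (4).

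### Case 3: $p>q$ and $s_0\ne0$

Here $\zeta=\zeta(u)\in(0,1)$, because $u\ge1/p'>1/q'$. Inequality (4) is homogeneous, so we may rescale the path, by a factor depending only on $s_0$, to have $Y_0=\zeta$.

Define $z_1\ge1$ by $z_1^{r-1}=(p'u)^{p-1}$. Take the nondecreasing function
$$v(z)=L(z)^{r-1},\qquad L(z)=1+\kappa\,(z/z_1-1)_+ .$$
Put $A(z)=\int_0^zv$ and $W(z)=\int_0^zv^{q'}$. For $z\le z_1$ we have $A(z)=W(z)=z$. For $z\ge z_1$, the first identity in (7) gives $W(z)=z_1L(z)^{1/\kappa}$.

**Claim.** For all $z>0$,
$$G(z):=A(z)-1-(1-u)\frac{z^r-1}r-u\,\frac{W(z)^\beta-1}\beta\ \ge 0. \tag{8}$$

We have $G(1)=0$ and
$$G'=v-(1-u)z^{r-1}-uW^{\beta-1}v^{q'}.$$
Let $\phi(w)=w^{p-1}(1-w)$. This function is decreasing on $[1/p',\infty)$.

For $z\le z_1$ put $w=uz^{\beta-1}$. By (7), $z^{r-1}=(u/w)^{p-1}$. So $w\ge1/p'$, with equality at $z=z_1$, and
$$G'(z)=1-w-(1-u)(u/w)^{p-1}=w^{1-p}\big(\phi(w)-\phi(u)\big).$$
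Since $w>u$ exactly when $z<1$, we get $G'\le0$ on $(0,1]$ and $G'\ge0$ on $[1,z_1]$.

For $z\ge z_1$,
$$uW^{\beta-1}v^{q'}=\frac1{p'}L^{(\beta-1)/\kappa+1/\kappa-1}=\frac{L^{r-1}}{p'} .$$
Using $L(z)\ge\kappa z/z_1$ and then (7), we obtain
$$G'(z)=\frac{L^{r-1}}p-(1-u)z^{r-1}\ \ge\ z^{r-1}u^{1-p}\Big(\frac1{(q-1)C^p}-\phi(u)\Big).$$
This is nonnegative, because $\phi(u)=1/((q-1)\lambda(u))$ and $\lambda(u)\ge C^p$. So $G$ attains its minimum at $z=1$, which proves the claim.

Since $Y_0=\zeta<z_1$, the left side of (6) equals
$$\zeta+\frac{A(Y_T)-\zeta}{q'}=u+\frac{A(Y_T)-1}{q'} .$$
By (8) at $z=Y_T=m^q$, this is at least
$$u+\frac{(q-1)(1-u)}p(m^p-1)+\frac u{p'}\big(W(Y_T)^\beta-1\big).$$
By Young's inequality, the right side of (6) is at most
$$\frac u{p'}W(Y_T)^\beta+\frac{u^{1-p}}p|s_T|^p-(h\cdot s)_T .$$
The terms containing $W$ cancel. Multiply by $p$ and use $u-(q-1)(1-u)=\zeta$:
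$$(q-1)(1-u)\,m^p\le u^{1-p}|s_T|^p-\zeta-p\,(h\cdot s)_T .$$
Finally $\zeta=\zeta^{1-r}|s_0|^p$, so this is (4). ∎

## 4. The upper bounds

### Theorems 1 and 2

In all three cases, Lemma 5 gives $|H_n|_*\le c\,|\bar s_n|^{p-1}$, with $c$ depending only on $p,q,u$. In Case 3 this uses $Y_n\ge\zeta$.

Let $S$ be a submartingale with $S_T\in L^p$. Then $|\bar S_T|\le\sum_n|S_n|\in L^p$. So $(H\cdot S)_T$ is integrable, and its mean is nonnegative because $H\ge0$. Thus, with $x=\|S_0\|_p$ and $y=\|S_T\|_p$,
$$\|\bar S_T\|_p^p\le\lambda(u)y^p-D(u)x^p\qquad(u_*\le u<1). \tag{9}$$
The choice $u=u_*$ gives (5), and hence the upper bound in Theorem 2 for $y\ge R_*x$.

From the definitions and the identity $u-\zeta(u)=(a-1)(1-u)$,
$$m_a\big(\zeta(u)^{1/a},u\big)=1,\qquad \lambda(u)u^p-D(u)\zeta(u)^{p/a}=1. \tag{10}$$
In particular, the two formulas for $\mathcal B$ agree at $y=R_*x$, and $\mathcal B$ is continuous.

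The ratio $u/\zeta(u)^{1/a}$ has logarithmic derivative $1/u-1/\zeta(u)<0$. It therefore decreases from $\infty$ to $1$ on $(1/a',1)$. If $x<y\le R_*x$, we can write $(x,y)=\mu\,(\zeta(u)^{1/a},u)$ with $\mu>0$ and $u\in[u_*,1)$. Then (9) and (10) give
$$\|\bar S_T\|_p\le\mu=m_a(x,y).$$
If $y=x$, replace $y$ in (9) by a larger number and let it decrease to $x$.

### Theorem 3

The increments $h_n-h_{n-1}$ are nonnegative and adapted. So
$$\mathbb E\langle h_n-h_{n-1},S_n\rangle\le\mathbb E\langle h_n-h_{n-1},S_T\rangle .$$
Summing over $n$ and using Lemma 5, we obtain, with values in $[0,\infty]$,
$$\mathbb E\Big[K(Y_0)|S_0|+\frac1{q'}\int_{Y_0}^{Y_T}v\Big]\le\mathbb E\big[K(Y_T)|S_T|\big]. \tag{11}$$
Moreover $K(z)z^{1/q}\ge\frac1{q'}\int_0^zv$. For nondecreasing $v$ this follows from Hölder's inequality. For nonincreasing $v$ it follows from $t^{-1/q}\ge z^{-1/q}$ on $(0,z]$. Hence
$$\mathbb E\int_0^{Y_T}v\le q'\,\mathbb E\big[K(Y_T)|S_T|\big]. \tag{12}$$

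**(a)** Take $v=\mathbf 1_{(0,1]}$, so that $K\le1$. Then (12) gives $\mathbb E\min(|\bar S_T|^q,1)\le q'\,\mathbb E|S_T|$. Apply this to $S/t$.

**(b)** Take $v(z)=e^{\alpha z}$, so that $K(z)\le(\alpha q')^{-1/q'}e^{\alpha z}$. The number $I=\mathbb Ee^{\alpha Y_T}$ is finite, since $Y_T\le d$. By (12), $I-1\le(\alpha q')^{1/q}I$.

**(c)** Take $v(z)=\max(z,Y_0)^{-1/q'}/(q-1)$. Then $K(Y_0)=1/(q-1)$ and
$$K(Y_T)=\frac1{q-1}+\log\frac{|\bar S_T|}{|S_0|},\qquad \frac1{q'}\int_{Y_0}^{Y_T}v=|\bar S_T|-|S_0| .$$
Insert these in (11) and use $|S_T|\log(|\bar S_T|/|S_T|)\le|\bar S_T|/e$. Since $\mathbb E|\bar S_T|<\infty$, rearranging gives (c).

## 5. Sharpness

Call a martingale *simple* if it is defined on a finite probability space and its initial σ-field is trivial.

### 5.1 Martingales with deterministic norms

We start from a discrete version of the Azéma–Yor martingale [2] used in [1], and then take all its translates.

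**Lemma 6.**

**(i)** Let $\nu>1$ and $1/\nu'<u<1$, and put $\zeta=1-\nu(1-u)$. There are scalar simple martingales $M$ with $M_0=\zeta^{1/\nu}$ for which $(\|M_T\|_\nu,\|\bar M_T\|_\nu)$ is arbitrarily close to $(u,1)$.

**(ii)** For $\nu=q$, there are vector-valued simple martingales $Z$ for which $(|Z_0|,|Z_T|,|\bar Z_T|)$ is deterministic and arbitrarily close to $(\zeta^{1/q},u,1)$.

*Proof.* (i) Give $\Omega=(\mathbb Z/N\mathbb Z)^T$ the uniform measure and the coordinate filtration. Let $\eta$ be the first index $k\ge1$ with $\omega_k=0$, and let $\eta=\infty$ if there is none. Put $b=1+(1-u)/(N-1)$ and
$$M_n=\begin{cases}b^n,&n<\eta,\\ u\,b^{\eta-1},&n\ge\eta.\end{cases}$$
This is a martingale, because $(1-1/N)b+u/N=1$. With $\delta=(1-1/N)b^\nu$,
$$\mathbb E\bar M_T^\nu=\frac1N\sum_{j=0}^{T-1}\delta^j+\delta^T,\qquad \mathbb EM_T^\nu=\frac{u^\nu}N\sum_{j=0}^{T-1}\delta^j+\delta^T .$$
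As $N\to\infty$ we have $N(1-\delta)\to\zeta>0$. Letting first $T\to\infty$ and then $N\to\infty$, the two moments tend to $1/\zeta$ and $u^\nu/\zeta$. Now multiply $M$ by $\zeta^{1/\nu}$.

(ii) Set
$$Z_n(\omega)=\big(N^{-T/q}M_n(\omega+g)\big)_{g\in\Omega}.$$
Translations preserve the measure and the filtration, so $Z$ is a martingale. For every $\omega$ we have $|Z_n(\omega)|=\|M_n\|_q$ and $|\bar Z_T(\omega)|=\|\bar M_T\|_q$. ∎

Taking $\nu=p$ and $u\downarrow1/p'$ in (i) shows that $C=p'$ is optimal for $p\le q$.

Taking $u\downarrow1/q'$ in (ii) and rescaling gives simple martingales with
$$|Z_T|\equiv1,\qquad|\bar Z_T|\equiv\gamma,\qquad\gamma\text{ arbitrarily close to }q'. \tag{13}$$
This proves sharpness in Theorem 3(a).

For $q<2$, take $u=2/q'$ in (ii), so that $\zeta=q-1$, and rescale to $|Z_0|=1$. As $q\downarrow1$ we obtain examples with $|Z_T|\to2$ and $|\bar Z_T|\sim1/(q-1)$. So the coefficient of the last term in Theorem 3(c) must be at least of order $1/(q-1)$.

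### 5.2 A product construction

The next lemma is in the spirit of Qiu's product construction for iterated $L^p(L^q)$ spaces [11].

**Lemma 7.** Let $\mathcal G_0\subset\dots\subset\mathcal G_n$ be σ-fields, and let $f=(f_0,\dots,f_n)$ be nonnegative and integrable. Put $g_k=\mathbb E[f_k|\mathcal G_k]$ and $g=(g_0,\dots,g_n)$. For $\gamma$ as in (13), there is a martingale $S$, on an extension of the probability space, with
$$|S_T|=|f|,\qquad|\bar S_T|\ge\gamma|g| .$$
It is simple if the original space is finite and $\mathcal G_0$ is trivial.

*Proof.* Take independent copies $Z^0,\dots,Z^n$ of the martingale in (13), independent of the original space. Reveal information in this order: $\mathcal G_0$, the steps of $Z^0$, then $\mathcal G_1$, the steps of $Z^1$, and so on up to the steps of $Z^n$. At a last step reveal everything.

Let $S$ be the martingale whose terminal value has $n+1$ blocks, the $k$th being $f_k$ times the terminal value of $Z^k$. Then $|S_T|=|f|$. While $Z^k$ is being revealed, independence shows that the $k$th block of $S$ equals $g_kZ^k$. The running maximum of that block therefore has norm at least $\gamma g_k$. ∎

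### 5.3 The extremal sequence

Let $q\le p\le\infty$, and put $\theta=1/p$ and $t=q'(1-\theta)\ge1$. Then $q(t-1+\theta)=t$.

Fix $0<\rho<1$. Let $\xi$ be geometric, with $\mathbb P(\xi\ge k)=\rho^k$ for $k\ge0$. We work on the finite space of values of $\tau=\min(\xi,n)$. For $0\le k\le n$, let $\mathcal G_k$ be generated by $\min(\tau,k)$, and put
$$f_k=\mathbf 1_{\{\tau\ge k\}}\,\rho^{-\theta k+(t-1)(\tau-k)} .$$
Given $\tau\ge k$, the variable $\tau-k$ is stochastically dominated by $\xi$. Hence
$$g_k\ge c\,\rho^{-\theta k}\mathbf 1_{\{\tau\ge k\}},\qquad c=\mathbb E\rho^{(t-1)\xi}=\frac{1-\rho}{1-\rho^t}.$$
Summing $q$th powers, with $j=\tau-k$, gives
$$|f|^q\le\frac{\rho^{-q\theta\tau}}{1-\rho^t},\qquad |g|^q\ge c^q\rho^{-q\theta\tau}\sum_{j=0}^\tau\rho^{q\theta j}. \tag{14}$$

**Optimality of $C$ for $q\le p<\infty$.** The measure $\rho^{-\tau}d\mathbb P$ gives mass $1-\rho$ to each of the events $\{\tau=0\},\dots,\{\tau=n-1\}$, and mass $1$ to $\{\tau=n\}$. After normalisation, the mass of any fixed bounded range of $\tau$ tends to $0$ as $n\to\infty$. So (14) yields
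$$\liminf_{n\to\infty}\frac{\|g\|_p}{\|f\|_p}\ge\frac{1-\rho}{1-\rho^t}\Big(\frac{1-\rho^t}{1-\rho^{q/p}}\Big)^{1/q}.$$
As $\rho\uparrow1$, the right side tends to
$$t^{-1/q'}(p/q)^{1/q}=(p/q)^{1/q}(p'/q')^{1/q'}=C/q'. \tag{15}$$
By Lemma 7 with $\gamma\to q'$, there are simple martingales with $\|\bar S_T\|_p/\|S_T\|_p$ arbitrarily close to $C$. This completes the proof of Theorem 1.

**The threshold in Theorem 3(b).** Take $p=\infty$, so $\theta=0$ and $t=q'$. Multiply the martingale of Lemma 7 by $(1-\rho^{q'})^{1/q}$. By (14), $|S_T|\le1$ and
$$\frac{|\bar S_T|^q}{q'}\ge\chi\tau,\qquad\text{where }\ \chi=\frac{(\gamma c)^q(1-\rho^{q'})}{q'} .$$
As $n\to\infty$ we have $\mathbb Ee^{\chi\tau}\uparrow\mathbb Ee^{\chi\xi}$. This limit is $(1-\rho)/(1-\rho e^\chi)$ if $\rho e^\chi<1$, and is infinite otherwise.

Now let $\gamma\to q'$ and $\rho\uparrow1$. Then $\chi/(1-\rho)\to1$, so $1-\rho e^\chi=o(1-\rho)$ and $\mathbb Ee^{\chi\xi}\to\infty$. This completes the proof of Theorem 3.

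### 5.4 The lower bound in Theorem 2

If $x=y$, use a constant process. Let $x<y$. We first construct simple martingales with
$$|S_0|\to x,\qquad\|S_T\|_p\to y,\qquad\liminf\|\bar S_T\|_p\ge\mathcal B(x,y). \tag{16}$$

For $y\le R_*x$, this follows from (10), scaling and Lemma 6. Use part (i) with $\nu=p$ if $p\le q$, and part (ii) if $p>q$.

Now let $y>y_*:=R_*x$. Choose $U$ from a sequence satisfying (16) for $(x,y_*)$. By §5.3, choose a simple martingale $V$ with $\|V_T\|_p^p=y^p-y_*^p$ and with $\|\bar V_T\|_p/\|V_T\|_p$ close to $C$. Adding constant steps, we may give $U$ and $V$ the same length.

Start a new martingale at $(U_0,\varepsilon^{1/p'}V_0)$ and continue as follows.

- With probability $1-\varepsilon$, move to $(U_0,0)$ and then follow $(U,0)$.
- With probability $\varepsilon$, move to $(U_0,\varepsilon^{-1/p}V_0)$ and then follow $(U_0,\varepsilon^{-1/p}V)$.

As $\varepsilon\to0$, its initial norm tends to $|U_0|$, and its terminal $p$th moment tends to $\|U_T\|_p^p+\|V_T\|_p^p$. The $p$th moment of its maximum is at least
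$$(1-\varepsilon)\|\bar U_T\|_p^p+\|\bar V_T\|_p^p .$$
Since $\mathcal B(x,y_*)^p+C^p(y^p-y_*^p)=\mathcal B(x,y)^p$, this proves (16).

To meet the constraints exactly, apply (16) to $(x,\tilde y)$ with $x<\tilde y<y$, and rescale so that $|S_0|=x$. Eventually the terminal norm is less than $y$. Append one step that multiplies the process by an independent, nonnegative, two-valued variable of mean one, chosen to make the terminal norm exactly $y$. This step does not decrease the maximum. Letting $\tilde y\uparrow y$ completes the proof of Theorem 2. ∎

## 6. Consequences

**Proof of Corollary 4(a).** We may assume that there are finitely many $f_k$ and that they are nonnegative. For $p\ge q$, Lemma 7 and Theorem 1 give $\gamma\|g\|_p\le C\|f\|_p$. Letting $\gamma\to q'$ gives the constant $C/q'=\sigma_{p,q}$, and (15) shows that it is optimal.

The operator $(f_k)\mapsto(\mathbb E[f_k|\mathcal G_k])$ is self-adjoint, and $\sigma_{p,q}=\sigma_{p',q'}$. The case $p<q$ follows by duality. ∎

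**Proof of Corollary 4(b).** For the upper bounds, restrict to finitely many coordinates and finitely many generations of dyadic cubes. Apply Theorem 1, or Theorem 3(a), on each cube of the coarsest generation. Sum over these cubes, and remove the restrictions by monotone convergence.

For the lower bounds, view a simple martingale as a finite tree. Approximate its transition probabilities by dyadic rationals, keep the terminal values, and recompute the earlier values as conditional expectations. All values and probabilities change by arbitrarily small amounts. The new martingale can be realised as the averages of a function on the unit cube along a subsequence of the dyadic generations. The dyadic maximal function dominates its running maximum coordinatewise. So the examples of §5 give the constants $C_{p,q}$ and $q'$. ∎

**Continuous time.** The expectation bounds in Theorems 1, 2, 3(a) and 3(b) extend to càdlàg submartingales on $[0,T]$ with values in the positive cone of $\ell^q$. Apply them to finitely many coordinates along refining partitions, and use monotone convergence.

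They remain sharp for continuous martingales. Generate the $k$th step of a simple martingale from the increment of a Brownian motion over the $k$th interval of a partition of $[0,T]$. Then take conditional expectations of the terminal value in the Brownian filtration. This gives a continuous martingale with the same initial value and terminal law, and with a running maximum at least as large.
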